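\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Tu}{\mathcal T}
\newcommand{\Om}{\Omega}
\newcommand{\ft}[1]{\widehat{#1}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{A short proof of the packing bound\\ in Tur\'an's extremal problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Tur\'an constant $\Tu_G(\Om)$ is the supremum of $\int f$ over the
positive definite functions $f$ on a group $G$ with $f(0)=1$ and support in
$\Om$. Kolountzakis and R\'ev\'esz showed, for compact abelian groups and for
$\RR^d$ and $\ZZ^d$, that it is at most the reciprocal of the density of any
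set whose nonzero differences avoid $\Om$. We obtain all these cases from one
inequality for finite sets, $\Tu_G(\Om)\le|A+\Om|/\#A$. Its proof is the
expansion of a single square, one term of which is bounded by the Tur\'an
constant itself. No Fourier analysis or periodization is needed. The same
computation gives the later extension to Delsarte's problem on all locally
compact abelian groups. We also give short proofs of the bound from spectral
sets and of the equivalence of the usual forms of the problem.
\end{abstract}

\section{Introduction}

\subsection{The problem}

Let $G$ be a locally compact abelian (LCA) group. We write $|E|$ for Haar
measure, which is counting measure on $\ZZ^d$, and $\#A$ for cardinality. A
function $f:G\to\CC$ is \emph{positive definite} if
\begin{equation}\label{eq:pd}
\sum_{i,j=1}^N c_i\overline{c_j}\,f(x_i-x_j)\ge0
\qquad(N\ge1,\ x_i\in G,\ c_i\in\CC).
\end{equation}
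This implies $|f|\le f(0)$ and $f(-x)=\overline{f(x)}$. The problem named
after Tur\'an \cite{Ste}, which Siegel \cite{Sie} had already solved for
balls, is to maximize the integral of such a function when its support is
restricted.

Throughout, $\Om=-\Om$ is an open subset of $G$ containing $0$. (If
$0\notin\Om$, the only positive definite function supported in $\Om$ is zero.)

\begin{definition}\label{def:T}
A function $f$ is \emph{admissible} for $\Om$ if it is real, continuous,
integrable and positive definite, with $f(0)=1$ and $\supp f\subseteq\Om$. The
\emph{Tur\'an constant} $\Tu_G(\Om)$ is the supremum of $\int_G f$ over all
admissible $f$.
\end{definition}

Complex functions give nothing more, since taking the real part preserves
\eqref{eq:pd}, the value at $0$ and the integral. From $|f|\le1$ we get
$\Tu_G(\Om)\le|\Om|$.

We call $\Lambda\subseteq G$ \emph{$\Om$-separated} if
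$(\Lambda-\Lambda)\cap\Om=\{0\}$. For $\Om=H-H$ this says that the translates
$H+\lambda$ form a packing. The \emph{packing bound} states that a large
$\Om$-separated set forces $\Tu_G(\Om)$ to be small.

\subsection{Previous work}

Kolountzakis and R\'ev\'esz \cite{KR} prove the packing bound by convolving
$f$ with the autocorrelation of a finite part of $\Lambda$. In a compact group
the trivial estimate then finishes the proof. In $\RR^d$ and $\ZZ^d$ they need
a sharp estimate for the Tur\'an constant of a cube. For $\RR^d$ it is quoted
from earlier work \cite{AB,KR03}, and for $\ZZ^d$ it is deduced from the
compact case through an inequality for quotient groups. R\'ev\'esz \cite{Rev}
extended the bound to all LCA groups. Berdysheva and R\'ev\'esz \cite{BR}
extended it to Delsarte's problem, in which $f$ need only be nonpositive
outside $\Om$.

The packing bound is also an instance of the linear programming method of
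Delsarte \cite{Del}. In $\RR^d$, Cohn and Elkies \cite{CE} carry out this
method by periodic approximation and Poisson summation. The associated duality
theory is developed in \cite{KLM,BrR}.

The argument closest to ours is that of Cohn and Zhao \cite[Theorem 3.3]{CZ},
followed by Cohn and de Courcy-Ireland \cite[Proposition 2.2]{CdCI}. It tests
positive definiteness against the point masses of $\Lambda$ in a ball of
radius $r$, minus a uniform background on a slightly larger ball, of radius
$r+\sqrt r$ in \cite{CdCI}. The terms involving the background are evaluated
as $r\to\infty$, by uniform convergence in the interior and a bound for the
boundary shell. We borrow from these papers the idea of subtracting a
background.

\subsection{Results}

In $\RR^d$ or $\ZZ^d$ let $Q_R(x)=\{y\in G:\|y-x\|_\infty<R/2\}$. The
\emph{upper density} of $\Lambda$ is
$\limsup_{R\to\infty}\sup_x \#(\Lambda\cap Q_R(x))/R^d$. Our main purpose is a
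simpler proof of the following theorem.

\begin{theorem}[{\cite[Theorems 2 and 3]{KR}}]\label{th:main}
Let $\Lambda\subseteq G$ be $\Om$-separated.
\begin{enumerate}
\item[\rm(i)] If $G$ is compact, then $\Tu_G(\Om)\le|G|/\#\Lambda$.
\item[\rm(ii)] If $G$ is $\RR^d$ or $\ZZ^d$ and $\Lambda$ has upper density
$\rho>0$, then $\Tu_G(\Om)\le1/\rho$.
\end{enumerate}
\end{theorem}

Both parts come from one inequality, which mentions neither compactness nor
density.

\begin{theorem}\label{th:finite}
In any LCA group $G$, every finite $\Om$-separated set $A$ satisfies
\[
\Tu_G(\Om)\le\frac{|A+\Om|}{\#A}.
\]
\end{theorem}

The new step is to bound the background term by the unknown constant instead
of computing it:
\[
\int_V\int_V f(x-y)\,dx\,dy\le\Tu_G(\Om)\,|V|.
\]
Here $V$ need not be large or have a small boundary. We may therefore take
$V=A+\Om$, and for this choice all the other terms are known exactly. In a
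compact group the existing proofs are already short. The gain is that the
noncompact case now needs no separate idea.

The whole proof of Theorem \ref{th:main} is in \S\ref{sec:prelim} and
\S\ref{sec:proof}. It uses only \eqref{eq:pd} and basic integration theory.
The remaining sections are complements, and treat three further known results.

For the first, R\'ev\'esz's \emph{asymptotic uniform upper density}
\cite{Rev} of a subset of an LCA group can be written as
\[
\overline D(\Lambda)=\inf_C\,\sup_B\frac{\#(\Lambda\cap B)}{|B+C|}.
\]
Here $C$ runs over the relatively compact open neighborhoods of $0$, and $B$
over the nonempty relatively compact Borel sets. In \S\ref{sec:delsarte} we
recover the main theorems of \cite{Rev,BR} in the following form.

\begin{theorem}\label{th:delsarte}
Let $f$ be a real, continuous, integrable, positive definite function on an
LCA group. Suppose that $\overline D(\Lambda)>0$ and that
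$f(\lambda-\lambda')\le0$ for all distinct $\lambda,\lambda'\in\Lambda$. Then
$\int f\le f(0)/\overline D(\Lambda)$.
\end{theorem}

The second result is proved in \S\ref{sec:forms}.

\begin{theorem}[{\cite[Theorem 1]{KR}}]\label{th:forms}
In any LCA group, $\Tu_G(\Om)$ is unchanged if in Definition \ref{def:T} we
drop continuity, or require compact support, or do both.
\end{theorem}

A set $H$ is \emph{spectral} if some set of characters of $G$ is an orthogonal
basis of $L^2(H)$. The third result, proved in \S\ref{sec:spectral}, is due to
Kolountzakis and R\'ev\'esz for finite groups and for bounded sets in $\RR^d$;
see \cite{KR03} and \cite[Theorems 4 and 5]{KR}.

\begin{theorem}\label{th:spectral}
If $H$ is an open spectral set in an LCA group and $0<|H|<\infty$, then
$\Tu_G(H-H)=|H|$.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

We need two classical facts: the integral form of \eqref{eq:pd}, and a case of
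Schur's product theorem. The proofs are the standard ones (compare
\cite[\S2.1]{KR}). Put $\widetilde u(x)=\overline{u(-x)}$.

\begin{lemma}\label{lem}
Let $f$ be continuous and positive definite.
\begin{enumerate}
\item[\rm(a)] $\iint f(x-y)\,d\mu(x)\,d\overline\mu(y)\ge0$ for every finite
complex Radon measure $\mu$.
\item[\rm(b)] $f\cdot(u*\widetilde u)$ is positive definite for every
$u\in L^2(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) After scaling, $d\mu=c\,d\nu$ with $\nu$ a probability measure and
$|c|=1$. Put $c_i=c(x_i)$ in \eqref{eq:pd} and integrate each $x_i$ against
$\nu$. This gives $Nf(0)+N(N-1)I\ge0$, where $I$ is the double integral. Since
$N$ is arbitrary, $I\ge0$.

(b) We have $(u*\widetilde u)(x-y)=\int u(x+t)\overline{u(y+t)}\,dt$. Apply
\eqref{eq:pd} with the coefficients $c_iu(x_i+t)$ and integrate in $t$.
\end{proof}

For a Borel set $V$ with $0<|V|<\infty$, the choice $u=|V|^{-1/2}\chi_V$ gives
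\[
k_V(x):=(u*\widetilde u)(x)=\frac{|V\cap(V+x)|}{|V|}.
\]
This function is continuous, vanishes outside $V-V$, and satisfies
$0\le k_V\le k_V(0)=1$. By Lemma \ref{lem}(b),
\begin{equation}\label{eq:closed}
\text{if $f$ is admissible for $\Om$, then so is $fk_V$.}
\end{equation}

\section{Upper bound from packing}

\subsection{Proof of the main bounds}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:finite}]
Put $T=\Tu_G(\Om)$, $n=\#A$ and $V=A+\Om$. We may assume that $T>0$ and
$|V|<\infty$. Then $T\le|\Om|<\infty$. For every admissible $f$,
\begin{align}
\int_V\int_V f(x-y)\,dx\,dy&=|V|\int fk_V\le T|V|
  &&\text{by \eqref{eq:closed},}\label{eq:VV}\\
\int_V f(x-a)\,dx&=\int f\qquad(a\in A)
  &&\text{since $V\supseteq a+\Om$,}\label{eq:VA}\\
\sum_{a,b\in A}f(a-b)&=n
  &&\text{since $A$ is $\Om$-separated.}\label{eq:AA}
\end{align}
As $f$ is even, Lemma \ref{lem}(a) with
$\mu=\chi_V\,dx-T\sum_{a\in A}\delta_a$ gives
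\[
0\le T|V|-2Tn\int f+T^2n .
\]
Taking the supremum of $\int f$, we get $0\le T|V|-T^2n$, that is,
$T\le|V|/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
(i) An $\Om$-separated subset of a compact group is finite. Take $A=\Lambda$
and use $|A+\Om|\le|G|$.

(ii) Let $f$ be admissible, and suppose first that $\supp f\subseteq Q_r(0)$.
Choose $R_j\to\infty$ and $x_j\in G$ so that the finite sets
$A_j=\Lambda\cap Q_{R_j}(x_j)$ satisfy $\#A_j/R_j^d\to\rho$. Theorem
\ref{th:finite}, applied to $\Om\cap Q_r(0)$, gives
\[
\int f\le\frac{|Q_{R_j+r}(x_j)|}{\#A_j}
\le\frac{(R_j+r+1)^d}{\#A_j}\longrightarrow\frac1\rho .
\]
For general $f$, apply this to the compactly supported admissible function
$fk_{Q_N(0)}$. Since $k_{Q_N(0)}\to1$ pointwise as $N\to\infty$, dominated
convergence gives $\int f\le1/\rho$.
\end{proof}

\begin{remark}
With Plancherel's theorem and Fourier inversion at hand, Theorem
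\ref{th:finite} has a second short proof. Multiplying $f$ by a character, and
so allowing complex values, we may assume that $M=\int f$ is the maximum of
$\ft f\ge0$. The function $g=\sum_{a\in A}f(\cdot-a)$ vanishes outside
$A+\Om$, has integral $nM$, and has transform $\ft fP$, where
$P(\gamma)=\sum_{a\in A}\overline{\gamma(a)}$. By Cauchy--Schwarz and
\eqref{eq:AA},
\[
\frac{(nM)^2}{|A+\Om|}\le\int_G|g|^2=\int_{\ft G}\ft f^{\,2}|P|^2
\le M\int_{\ft G}\ft f\,|P|^2=Mn .
\]
\end{remark}

\subsection{Sharpness}\label{sec:sharp}

Let $H$ be open and nonempty, and let $L\subseteq H$ be compact with $|L|>0$.
Then $k_L$ is admissible for $H-H$ and has integral $|L|$. By inner
regularity,
\begin{equation}\label{eq:lower}
\Tu_G(H-H)\ge|H|.
\end{equation}
So, as in \cite{KR}, tilings give equality. If the translates $H+a$, $a\in A$,
partition a compact group, then Theorem \ref{th:finite} is sharp for
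$\Om=H-H$.

The merit of Theorem \ref{th:finite} is its proof, rather than a better
numerical bound. Indeed, let $G$ be finite and let $\Lambda$ be a largest
$\Om$-separated set. Replacing the points of $\Lambda$ in $x+A+\Om$ by $x+A$
preserves separation, so $\#A\le\#(\Lambda\cap(x+A+\Om))$. Averaging over $x$
gives $|G|/\#\Lambda\le|A+\Om|/\#A$. This inequality is known for independent
sets in vertex-transitive graphs; see \cite{Zha}.

\subsection{General groups and Delsarte's condition}\label{sec:delsarte}

The proof of Theorem \ref{th:finite} needs only a class of functions that is
stable under multiplication by the $k_V$. We now use such a class built from a
single function.

\begin{proof}[Proof of Theorem \ref{th:delsarte}]
We may assume that $f(0)=1$ and $\int f>0$. Let $\mathcal C$ consist of those
positive definite functions which have the form $g=fk$, with $k$ continuous
and $0\le k\le k(0)=1$. Put $T=\sup_{g\in\mathcal C}\int g$, so that
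$\int f\le T\le\|f\|_1$.

Given $\varepsilon>0$, choose a relatively compact open neighborhood $C$ of
$0$ with $\int_{G\setminus C}|f|\le\varepsilon$. Given
$0<\rho<\overline D(\Lambda)$, there is a set $B$ with
$\#(\Lambda\cap B)>\rho|B+C|$. Hence there is a finite
$A\subseteq\Lambda\cap B$ such that $n=\#A$ and $V=A+C$ satisfy $n>\rho|V|$.

Let $g\in\mathcal C$. Then $gk_V\in\mathcal C$ by Lemma \ref{lem}(b), and
\eqref{eq:VV}--\eqref{eq:AA} become
\begin{gather*}
\int_V\int_V g(x-y)\,dx\,dy\le T|V|,\\
\int_V g(x-a)\,dx\ge\int g-\varepsilon\quad(a\in A),\qquad
\sum_{a,b\in A}g(a-b)\le n .
\end{gather*}
The measure $\mu=\chi_V\,dx-T\sum_{a\in A}\delta_a$ gives
\[
0\le T|V|-2Tn\Bigl(\int g-\varepsilon\Bigr)+T^2n .
\]
Taking the supremum of $\int g$, we get
$T\le|V|/n+2\varepsilon<1/\rho+2\varepsilon$. Let $\varepsilon\to0$ and
$\rho\to\overline D(\Lambda)$.
\end{proof}

\section{Equivalent forms of the problem}\label{sec:forms}

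As in \cite{KR}, we first cut off and then smooth. There the cutoff comes from
the structure theory of LCA groups. A standard use of Plancherel's theorem
supplies it more quickly. Note that the proof of Lemma \ref{lem} also works
for measurable $f$, provided that $\mu$ in part (a) is absolutely continuous.

\begin{proof}[Proof of Theorem \ref{th:forms}]
It suffices to compare the largest of the four classes with the smallest. Let
$f$ be real, integrable and positive definite, with $f(0)=1$ and
$\supp f\subseteq\Om$. For $u\in L^2(G)$,
\begin{equation}\label{eq:form}
\int_G f\cdot(u*\widetilde u)
=\iint f(x-y)\,u(x)\overline{u(y)}\,dx\,dy
=\int_{\ft G}\ft f\,|\ft u|^2 .
\end{equation}
Fix $\gamma\in\ft G$. Since $\ft f$ is continuous, \eqref{eq:form} is as close
as we like to $\ft f(\gamma)$ when $\|u\|_2=1$ and $\ft u$ is supported near
$\gamma$. Since $\ft f$ is bounded and $C_c(G)$ is dense in $L^2(G)$, the same
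closeness can be achieved with $u\in C_c(G)$, $\|u\|_2=1$. By Lemma
\ref{lem}(a), this shows in passing that $\ft f\ge0$.

Let $\varepsilon>0$. Taking $\gamma$ trivial, we obtain a positive definite
function $h=f\cdot(u*\widetilde u)$ with compact support in $\Om$, with
$h(0)=1$ and $\int h>\int f-\varepsilon$. Choose a compact neighborhood $W$ of
$0$ with $\supp h+W-W\subseteq\Om$, and put
\[
w=\chi_W/|W|,\qquad g=h*w*\widetilde w .
\]
Then $g$ is continuous with compact support in $\Om$, $\int g=\int h$, and
$|g|\le1$. It is positive definite, by Lemma \ref{lem}(a) applied to $h$ and
$d\mu=\sum_i c_iw(x-x_i)\,dx$.

All four constants are positive, because $k_W$ belongs to each class. So we
may assume that $\int f>\varepsilon$. Then $0<g(0)\le1$, and
$(\operatorname{Re}g)/g(0)$ is a compactly supported admissible function with
integral greater than $\int f-\varepsilon$.
\end{proof}

\section{Upper bound from spectral sets}\label{sec:spectral}

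The idea, from \cite{KR03,KR}, is to sum $\ft f$ over the spectrum. A smoothed
form of that sum can be read off directly from Parseval's identity.

\begin{proof}[Proof of Theorem \ref{th:spectral}]
By \eqref{eq:lower} and Theorem \ref{th:forms}, it is enough to show that
$\int f\le|H|$ when $f$ is admissible for $H-H$ and has compact support. Let
$\Gamma\subseteq\ft G$ be an orthogonal basis of $L^2(H)$. After multiplication
by a character, it contains the trivial character.

The open sets $U-U$, where $U$ is open with compact closure in $H$, form a
directed cover of $H-H$. Hence $\supp f\subseteq L-L$ for some compact
$L\subseteq H$. Choose a compact neighborhood $W$ of $0$ with
$L+W\subseteq H$, and put $w=\chi_W/|W|$. (In a finite group take $L=H$ and
$W=\{0\}$.) For $a,b\in L$, Parseval's identity for $w(\cdot-a)$ and
$w(\cdot-b)$ in $L^2(H)$ reads
\[
\sum_{\gamma\in\Gamma}|\ft w(\gamma)|^2\,\overline{\gamma(x)}
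=|H|\,(w*\widetilde w)(x),\qquad x=a-b .
\]
The case $a=b$ shows that the series converges absolutely and uniformly.
Multiply by $f(x)$ and integrate over $L-L$ to get
\[
\sum_{\gamma\in\Gamma}|\ft w(\gamma)|^2\,\ft f(\gamma)
=|H|\int f\cdot(w*\widetilde w)\le|H| .
\]
Every term on the left is nonnegative, and the trivial character contributes
$\int f$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} V.~V. Arestov and E.~E. Berdysheva, The Tur\'an problem for a
class of polytopes, \emph{East J. Approx.} 8 (2002), 381--388.

\bibitem{BR} E.~E. Berdysheva and Sz.~Gy. R\'ev\'esz, Delsarte's extremal
problem and packing on locally compact Abelian groups, \emph{Ann. Sc. Norm.
Super. Pisa Cl. Sci. (5)} 24 (2023), 1007--1052.

\bibitem{BrR} F. Broucke and Sz.~Gy. R\'ev\'esz, Duality for the Tur\'an
problem on locally compact Abelian groups, arXiv:2612.03944.

\bibitem{CdCI} H. Cohn and M. de Courcy-Ireland, The Gaussian core model in
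high dimensions, \emph{Duke Math. J.} 167 (2018), 2417--2455.

\bibitem{CE} H. Cohn and N. Elkies, New upper bounds on sphere packings I,
\emph{Ann. of Math. (2)} 157 (2003), 689--714.

\bibitem{CZ} H. Cohn and Y. Zhao, Sphere packing bounds via spherical codes,
\emph{Duke Math. J.} 163 (2014), 1965--2002.

\bibitem{Del} P. Delsarte, Bounds for unrestricted codes, by linear
programming, \emph{Philips Res. Rep.} 27 (1972), 272--289.

\bibitem{KLM} M.~N. Kolountzakis, N. Lev and M. Matolcsi, The Tur\'an and
Delsarte problems and their duals, arXiv:2510.10172.

\bibitem{KR03} M.~N. Kolountzakis and Sz.~Gy. R\'ev\'esz, On a problem of
Tur\'an about positive definite functions, \emph{Proc. Amer. Math. Soc.} 131
(2003), 3423--3430.

\bibitem{KR} M.~N. Kolountzakis and Sz.~Gy. R\'ev\'esz, Tur\'an's extremal
problem for positive definite functions on groups, \emph{J. London Math. Soc.
(2)} 74 (2006), 475--496. Numbering follows arXiv:math/0312218.

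\bibitem{Rev} Sz.~Gy. R\'ev\'esz, Tur\'an's extremal problem on locally
compact abelian groups, \emph{Anal. Math.} 37 (2011), 15--50.

\bibitem{Sie} C.~L. Siegel, \"Uber Gitterpunkte in convexen K\"orpern und ein
damit zusammenh\"angendes Extremalproblem, \emph{Acta Math.} 65 (1935),
307--323.

\bibitem{Ste} S.~B. Stechkin, An extremal problem for trigonometric series
with nonnegative coefficients (in Russian), \emph{Acta Math. Acad. Sci.
Hungar.} 23 (1972), 289--291.

\bibitem{Zha} H. Zhang, Primitivity and independent sets in direct products of
vertex-transitive graphs, \emph{J. Graph Theory} 67 (2011), 218--225.

\end{thebibliography}

\end{document}
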